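# Non-rotation and uniqueness of black holes with confining electric potential in regularized 4-dimensional Einstein-Gauss-Bonnet gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary black holes in the scalar-tensor description of regularized 4-dimensional Einstein-Gauss-Bonnet gravity (4DEGBG), without assuming staticity or spherical symmetry. For every nonzero coupling and every smooth matter source, we prove that a nondegenerate horizon with a stationary scalar field cannot rotate. The known slowly rotating solutions with such a scalar therefore do not extend to regular exact solutions. We then prove two uniqueness theorems for analytic solutions at positive coupling. In vacuum, the spherical black hole and its Nariai limit are the only solutions. With the confining $\sqrt{-F^2}$ gauge field, the solution found by Övgün and its product limits are the only ones, provided that one horizon is purely electric and weakly curved. We also find all stationary scalar profiles, which are generically not spherical.

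*Keywords:* Black hole; Uniqueness theorems; Gauss-Bonnet gravity; Confining potential; Rotation

## I. Introduction

Gravitational-wave detections and horizon-scale images test gravity near spinning black holes [1]. In general relativity their interpretation rests on the uniqueness theorems, which single out the Kerr family [2]. For a modified theory one must first ask which stationary black holes it contains.

A linear confining potential arises in the nonlinear gauge theory [3]

$$L=-\tfrac14F^2-\tfrac f2\sqrt{-F^2},\qquad f>0. \tag{1}$$

Its spherical black holes in Einstein gravity were found in [4]. Övgün [5] obtained the corresponding exact solution in the scalar-tensor description [6] of the 4D Gauss-Bonnet limit of Glavan and Lin [7], and left open the extension beyond spherical symmetry.

Little is known about that extension, even in vacuum. Fernandes et al. [8] proved uniqueness among static, spherically symmetric, asymptotically flat black holes. Charmousis et al. [9] and Gammon and Mann [10] constructed solutions to first order in the spin. Fernandes found rotating metrics that solve the trace equation, and rotating solutions of related theories [11]. Tsujikawa [12] showed that the static vacuum solution is strongly coupled and unstable. For higher-dimensional Lovelock gravity, Sharma and Sarkar [13] proved static uniqueness perturbatively in the coupling.

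Our aim is to classify the stationary black holes at finite coupling. The mechanism is as follows. A conservation law forces the scalar to have a square-root branch point at every horizon. Both branches must then source the same smooth metric, and this overdetermines the geometry.

Section II gives the field equations and the results. Section III treats the scalar at a horizon, Section IV excludes rotation, and Section V proves uniqueness. We conclude in Section VI.

## II. Black hole with confining electric potential in regularized 4DEGBG

The action is

$$I=\frac1{16\pi}\int d^4x\sqrt{-g}\Big[R+\alpha\big(4G^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi-\phi\,\mathcal G+4\Box\phi(\nabla\phi)^2+2(\nabla\phi)^4\big)\Big]+I_m ,$$

where $\mathcal G$ is the Gauss-Bonnet invariant and the matter action $I_m$ does not contain $\phi$.

From now on $R$ denotes the Riemann tensor and $\wedge$ the Kulkarni–Nomizu product. Define

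$$\tilde g=e^{2\phi}g,\qquad \chi=\nabla\nabla\phi-d\phi\otimes d\phi+\tfrac12(\nabla\phi)^2g,\qquad \tilde R=R-\chi\wedge g=e^{-2\phi}\,\mathrm{Riem}[\tilde g].$$

For a curvature tensor $R$ and a symmetric tensor $X$, put $[R,X]_{\mu\nu}=-P_{\mu\alpha\nu\beta}X^{\alpha\beta}$. Here $P$ is the double dual of $R$, normalized by $[R,g]=-G$. One has $[X\wedge g,Y]=[Y\wedge g,X]$. The field equations [6,8] are

$$G+\alpha\mathcal H=8\pi T,\qquad \mathcal H=-2[R+\tilde R,\chi],\qquad \mathcal G[\tilde g]=0 . \tag{2}$$

Expanding this expression for $\mathcal H$ gives Eq. (6) of [8].

For the field (1), set $\zeta=1-f/\sqrt{-F^2}$ and $f_0=f/\sqrt2$. Then $\nabla_\mu(\zeta F^{\mu\nu})=0$ and $T_{\mu\nu}=\zeta F_{\mu\kappa}F_\nu{}^\kappa+Lg_{\mu\nu}$. The solution of [5] is $g=-A\,dt^2+dr^2/A+r^2d\Omega^2$, with

$$A=1+\frac{r^2}{2\alpha}\left(1-\sqrt{1+4\alpha\Big(\frac{2\pi f^2}{3}-\frac{2\sqrt{2\pi}fQ}{r^2}+\frac{2M}{r^3}-\frac{Q^2}{r^4}\Big)}\right),\qquad |E|=f_0-\frac{Q}{\sqrt{4\pi}\,r^2}. \tag{3}$$

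Its scalar obeys $\phi'=(1-\sqrt A)/(r\sqrt A)$. Thus $\phi$ is smooth in the proper distance from a horizon, although it is not smooth across the horizon.

We call a solution a **regular stationary black hole** if it satisfies the following conditions.

- **(H1)** The exterior has a connected spacelike slice $\Sigma$, compact apart from possible asymptotically flat ends. Its boundary is a nonempty union of bifurcation spheres $B_i$ of black hole or cosmological Killing horizons, with surface gravities $\kappa_i>0$. The generators $\xi_i=\xi_0+\Omega_i\eta$ are future directed in the exterior near $B_i$. Here $\xi_0$ is the stationary Killing field and $\eta$ a commuting axial one, with $\Omega_i=0$ if there is no axial symmetry.
- **(H2)** The metric and $T_{\mu\nu}$ are invariant under $\xi_0$ and $\eta$, and smooth across each $B_i$.
- **(H3)** The scalar is invariant under $\xi_0$ and $\eta$, smooth in the exterior, and $C^2$ on $\Sigma$ up to the boundary. In a flat end, $g$ and $\phi$ approach their limits as $1/r$, with the usual decay of two derivatives.

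**Theorem 1.** *Let $\alpha\ne0$, with arbitrary matter. On every horizon of a regular stationary black hole the rotation one-form is exact. In particular, $\mathrm{Im}\,\Psi_2$ and the Komar angular momentum vanish on every $B_i$.*

**Theorem 2.** *Let $\alpha>0$. Consider a regular stationary black hole with $\phi$ analytic in the exterior and the other fields analytic also across the horizons. Assume one of the following.*

*(a) $8\pi T=-\Lambda g$, with $\Lambda\ge0$.*

*(b) The matter is a field (1) with $F^2<0$, invariant under $\xi_0$ and $\eta$. On one bifurcation sphere $B$, the pull-back of $F$ vanishes, the area exceeds $4\pi(1+\sqrt3)\alpha$, and the sectional curvature of the normal plane is not identically $-1/(2\alpha)$.*

*Then the exterior is static and locally spherically symmetric. It is given by (3), with $Q=0$ and $2\pi f^2\to\Lambda$ in case (a), or it is a Nariai or Bertotti–Robinson type product with constant $r$. With $s$ the radial proper distance, $z=\int ds/r$ and $\mathbf n\in S^2$, the scalar is*

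$$e^{-\phi}=r\,\big(c_+e^{z}+c_-e^{-z}+\mathbf c\cdot\mathbf n\big),\qquad |\mathbf c|^2=4c_+c_- . \tag{4}$$

*If $\zeta\equiv0$ in case (b), then $Q=0$ and $F$ is restricted only by $dF=0$ and $F^2=-f^2$.*

The last two conditions in (b) hold whenever one horizon is weakly curved on the scale $1/\alpha$.

## III. Scalar field at a stationary horizon

Fix a sphere $B$ with generator $\xi=\partial_t$, and write

$$g=-N^2(dt+a)^2+\gamma,\qquad u=\nabla\ln N,\qquad w=-\tfrac12N\,\mathrm{curl}\,a .$$

Note that $\mathrm{div}(w/N)=0$. In an orthonormal frame with $e_0\parallel\xi$, define

$$\mathcal E_{ij}=-R_{0i0j},\qquad \mathcal B_{ij}=\tfrac12\epsilon_{jkl}R_{0ikl},\qquad \mathcal S_{ij}=\tfrac14\epsilon_{ikl}\epsilon_{jmn}R_{klmn}.$$

Put $(X\times Y)_{ij}=\epsilon_{ikm}\epsilon_{jln}X_{kl}Y_{mn}$, and let $S$ be the Schouten tensor of $\gamma$. Cartan's equations give

$$\begin{aligned}
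\mathcal E_{ij}&=-\nabla_i\nabla_jN/N+w_iw_j-|w|^2\delta_{ij},\\
\mathcal B_{ij}&=\nabla_iw_j+2u_iw_j-(u\cdot w)\delta_{ij},\\
\mathcal S_{ij}&=(\delta\times S)_{ij}+3w_iw_j .
\end{aligned}\tag{5}$$

An invariant function $\psi$ has $\nabla^0\nabla_0\psi=u\cdot\nabla\psi$ and $\nabla_0\nabla_i\psi=\epsilon_{ijk}w_j\nabla_k\psi$. The bracket has components

$$\begin{aligned}
[R,X]^0{}_0&=\mathcal S_{ij}X_{ij},\\
[R,X]_{0i}&=\epsilon_{ikm}\mathcal B_{mj}X_{jk}-\mathcal S_{ij}X_{0j},\\
[R,X]_{ij}&=X^0{}_0\,\mathcal S_{ij}+(\mathcal E\times X)_{ij}+(\epsilon_{ilm}\mathcal B_{mj}+\epsilon_{jlm}\mathcal B_{mi})X_{0l}.
\end{aligned}\tag{6}$$

Since $\tilde{\mathcal S}=\mathcal S-\delta\times\chi$ and $\tilde{\mathcal E}=\mathcal E-\chi^0{}_0\delta-\chi$, we obtain

$$-\tfrac12\mathcal H_{ij}=2\chi^0{}_0\,\tilde{\mathcal S}_{ij}+\big((2\mathcal E-\chi)\times\chi\big)_{ij}+\text{terms bilinear in }\mathcal B+\tilde{\mathcal B}\text{ and }\chi_{0l}. \tag{7}$$

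Let $s$ be the distance from $B$. Then $\gamma=ds^2+h(s)$ and $N=\kappa s(1+O(s^2))$, and $\kappa a|_B$ is the rotation one-form up to sign. The index $1$ denotes the normal direction, $A,B,C$ are tangential indices, and $D$ is the tangential derivative.

In Kruskal coordinates $V=se^{\kappa t}$ and $U=-se^{-\kappa t}$, the Taylor series at $B$ of a smooth $\xi$-invariant tensor contains only terms of boost weight zero. It is therefore invariant under $(U,V)\to(-U,-V)$, that is, under $s\to-s$. This applies to $g$, to $T$, and to $\mathcal H=(8\pi T-G)/\alpha$. It need not apply to $\phi$, and we set $p=\partial_s\phi|_B$.

**Lemma 1.** *If $p\not\equiv0$, then $\phi$ is smooth on $\Sigma$ up to $B$, and analytic if $g$ and $T$ are. Moreover $\tilde p=pe^{-\phi}$ is a nonzero constant, and $\tilde g|_B$ has Gauss curvature $\tilde K=\tilde p^2$.*

*Proof.* We have $\chi^0{}_0=p/s+O(1)$, while $\chi_{ij}$ is bounded and $\chi_{0i}=O(s)$. Multiplied by $s$, Eq. (7) is a smooth relation among the position, $\nabla\phi$ and $\nabla_i\nabla_j\phi$. At $s=0$ it reads $p\,\tilde{\mathcal S}=0$.

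The map $X\mapsto\delta\times X=(\mathrm{tr}X)\delta-X$ is invertible. Where $p\neq0$, the implicit function theorem therefore expresses all of $\nabla_i\nabla_j\phi$ as smooth (or analytic) functions of the position and $\nabla\phi$. This gives the stated regularity there.

At those points of $B$, the condition $\tilde{\mathcal S}=0$ says that the curvature of $e^{2\phi}\gamma$ vanishes. In this metric $B$ is umbilic with principal curvature $\tilde p$. The Codazzi and Gauss equations give $D\tilde p=0$ and $\tilde K=\tilde p^2$. By continuity and connectedness, the set $\{p\ne0\}$ is all of $B$. ∎

The next lemma adapts the topological horizon integral of Prabhu and Stein [14] to the metric $\tilde g$.

**Lemma 2.** *On every horizon of a regular stationary black hole, $p\not\equiv0$.*

*Proof.* For a Killing field $v$ of $\tilde g$, put $\mu^{ab}=\tilde\nabla^av^b$ and $J_v=\tilde\epsilon_{abcd}\,\mu^{ab}\tilde R^{cd}$, where $\tilde R^{cd}$ is the curvature two-form of $\tilde g$. The covariant differential of $\mu$ is $\pm\iota_v\tilde R$. Hence $dJ_v\propto\iota_v(\tilde\epsilon_{abcd}\tilde R^{ab}\wedge\tilde R^{cd})$, which vanishes by the scalar equation.

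The form $J_\eta$ has no flux through an $\eta$-invariant sphere. Indeed $\iota_\eta J_\eta\propto d(\tilde\epsilon_{abcd}\mu^{ab}\mu^{cd})$, so the flux is proportional to the difference of $\tilde\epsilon\mu\mu$ between the poles. At a pole $\mu$ generates a rotation, so $\tilde\epsilon\mu\mu=0$.

Near $B_i$ we may therefore replace $\xi_0$ by $\xi_i$. Then $\mu^{01}\to\pm\kappa_i$, $\mu^{0A}=O(s)$ and $\mu^{jk}=O(s^2)$. The only unbounded curvature is $\tilde{\mathcal E}=O(1/s)$, and it multiplies $\mu^{jk}$. The flux into $\Sigma$ thus tends to a universal constant times

$$\kappa_i\oint_{B_i}\tilde{\mathcal S}_{11}\,dA=\kappa_i\oint_{B_i}(\tilde K-\tilde p^2)\,d\tilde A .$$

In a flat end $J_{\xi_0}=O(r^{-5})$, so there is no flux at infinity. By Stokes' theorem the horizon terms sum to zero. A horizon with $p\not\equiv0$ contributes zero by Lemma 1. A horizon with $p\equiv0$ contributes $4\pi\kappa_i>0$, so there is no such horizon. ∎

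## IV. Absence of rotation

We now prove Theorem 1. All expansions are Taylor or Laurent series at $B$.

Shift $\phi$ so that $|\tilde p|=1$. Write $\phi=\phi_e\pm z$, with $\phi_e$ even in $s$ and $z$ odd and positive for $s>0$. The reflection $s\to-s$ preserves $g$ and $\mathcal H$, and exchanges $\phi_\pm=\phi_e\pm z$. Hence, to all orders,

$$0=\mathcal H[\phi_+]-\mathcal H[\phi_-]=-2[\tilde R_++\tilde R_-,\chi_+-\chi_-].$$

In terms of the even metric $\bar g=e^{2\phi_e}g$, this reads

$$[\check R,Z]=0,\qquad Z=\bar\nabla\bar\nabla z,\qquad \check R=\bar R-\big(\tfrac12|dz|^2\bar g-dz\otimes dz\big)\wedge\bar g . \tag{8}$$

Equation (8) contains neither the matter nor $\alpha$.

In the rest of this section all quantities refer to $\bar g$. Use $z$ as the radial coordinate, so that

$$\gamma=\mathcal L^2dz^2+h(z),\qquad \mathcal L=1+\ell z^2+O(z^4).$$

By Lemma 1, $h(0)$ is the unit round metric. Let $k$ be the extrinsic curvature of the level sets of $z$. Parity gives

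$$u_1=\frac1z+O(z),\qquad u_A=O(z^2),\qquad w_1=bz+O(z^3),\qquad w_A=O(z^2),$$

where $b=-\frac\kappa2*da|_B$. The Hessian of $z$ has components

$$Z^0{}_0=\frac1z+O(z),\quad Z_{01}=0,\quad Z_{0A}=O(z^2),\quad Z_{1j}=e_j(\mathcal L^{-1}),\quad Z_{AB}=k_{AB}/\mathcal L .$$

The tensor $\check R$ is obtained from $\bar R$ by subtracting $\mathcal L^{-2}$ from the sectional curvatures of planes orthogonal to $e_1$. So $\check{\mathcal E}$ is bounded and $\check{\mathcal B}=\mathcal B$. The Gauss and Riccati equations give

$$\begin{aligned}
\check{\mathcal S}_{11}&=K_h-\det k-\mathcal L^{-2}+3w_1^2,\\
\check{\mathcal S}_{AB}&=-\epsilon_{AC}\epsilon_{BC'}\big(e_1k+k^2+\mathcal L^{-1}DD\mathcal L\big)_{CC'}+3w_Aw_B .
\end{aligned}\tag{9}$$

From (5),

$$\mathcal B_{11}=2b+O(z^2),\quad \mathcal B_{AB}=-b\,\delta_{AB}+O(z^2),\quad \mathcal B_{A1}=zD_Ab+O(z^3),\quad \mathcal B_{1A}=O(z).$$

We insert these expansions into (8), using (6).

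*The $ij$ components.* Since $Z_{ij}=O(z)$, they give $\check{\mathcal S}_{ij}=O(z^2)$. By (9), $k=O(z^3)$. Hence $Z_{AB}=O(z^3)$ and $K_h=1+O(z^4)$.

*The $11$ component.* Apart from $Z^0{}_0\check{\mathcal S}_{11}$, it contains only $\check{\mathcal E}_{AB}Z_{CC'}$ and $\mathcal B_{A1}Z_{0B}$, which are $O(z^3)$. Thus $\check{\mathcal S}_{11}=O(z^4)$, and (9) gives

$$\ell=-\tfrac32b^2. \tag{10}$$

*The $0A$ component.* We have $Z_{11}=-2\ell z+O(z^3)$ and $Z_{1A}=-z^2D_A\ell+O(z^4)$. Therefore

$$\begin{aligned}
0&=\epsilon_{AB}\big(\mathcal B_{11}Z_{1B}-\mathcal B_{BC}Z_{C1}-\mathcal B_{B1}Z_{11}\big)+O(z^4)\\
&=z^2\epsilon_{AB}\,(-3b\,D_B\ell+2\ell\,D_Bb)+O(z^4)\\
&=6z^2b^2\,\epsilon_{AB}D_Bb+O(z^4).
\end{aligned}\tag{11}$$

So $b^3$, and hence $b$, is constant on $B$. Since $a$ is a globally defined one-form on $B$, we have $\oint b\,dA=0$, and so $b=0$. Thus $a|_B$ is closed, and it is exact because $B$ is a sphere.

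Finally, $\mathrm{Im}\,\Psi_2$ is proportional to $*da$, and the Komar angular momentum is proportional to $\oint a(\eta)\,dA$. Both vanish. ∎

This argument is local once $p\not\equiv0$, and that condition is stable under small perturbations. The first-order solutions of [9,10] with a stationary scalar have $b\propto\cos\theta$, with a nonzero coefficient. Hence, for any sign of $\Lambda$, they are not tangent to a smooth family of exact solutions obeying (H2) and (H3) at the horizon. The obstruction (11) is cubic in the spin, so the linear calculation cannot detect it.

## V. Uniqueness of the black hole

We now prove Theorem 2, returning to the physical metric unless stated otherwise. Let $\beta$ be the magnetic field relative to $e_0$.

In case (b), suppose first that $\zeta\equiv0$ on $B$. Gauss's law is $\mathrm{div}(\zeta E)=O(\zeta\,w\cdot\beta)$, and $E_1\ne0$ on $B$. So $\zeta=O(s^n)$ implies $\zeta=O(s^{n+1})$, and $\zeta\equiv0$ by analyticity. This is case (a) with $\Lambda=2\pi f^2$. We may therefore assume in case (b) that $\zeta\ne0$ on a dense open subset of $B$.

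### A. The horizon is round

If $w=0$ and $\tilde{\mathcal S}=0$, then $\chi_{ij}=S_{ij}$. By (6) and (7), the $00$ and $ij$ equations become

$$(\delta\times S)\cdot(\delta+2\alpha S)=8\pi T_{00}, \tag{12}$$

$$\big(\delta\times(S+\mathcal E)+2\alpha\,(2\mathcal E-S)\times S\big)_{ij}=-8\pi T_{ij}. \tag{13}$$

These equations already hold on $B$. Indeed $b=\ell=0$ gives $Z_{ij}=O(z^3)$. Hence $\tilde{\mathcal S}\propto\check{\mathcal S}\mp\delta\times Z=O(s^2)$, and the term $\chi^0{}_0\tilde{\mathcal S}$ vanishes on $B$.

Write $\lambda=S_{11}$ and $\tau=\mathcal E_{11}$, and let ${}^\circ$ denote the trace-free tangential part. From (13),

$$8\pi T^\circ=(1+4\alpha\lambda)\,\mathcal E^\circ+(1+4\alpha\tau-4\alpha\lambda)\,S^\circ+4\alpha\big(S_{1A}S_{1B}-2S_{1(A}\mathcal E_{B)1}\big)^\circ . \tag{14}$$

On $B$ we have $S_{1A}=0$, $T^\circ=0$ and $\mathcal E_{AB}=\lambda\delta_{AB}+S_{AB}$. Therefore $(1+2\alpha\tau)S^\circ=0$ on $B$.

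Also on $B$,

$$S_{AB}=D_AD_B\phi-D_A\phi D_B\phi+\tfrac12\big(|D\phi|^2+e^{2\phi}\big)h_{AB},\qquad K=\Delta\phi+e^{2\phi},$$

where $K$ is the Gauss curvature of $B$. It follows that $S^A{}_A=K$ and $D^BS_{AB}=D_AK$, so $S_{AB}$ is a Codazzi tensor.

If $\tau\not\equiv-1/(2\alpha)$, analyticity gives $S^\circ=0$. The other possibility arises only in case (a). There (13) gives $(1+4\alpha\lambda)^2=3+4\alpha\Lambda$, so $\lambda$ is constant. Equation (12) then gives

$$\det\Big[S_{AB}+\Big(\lambda+\frac1{2\alpha}\Big)\delta_{AB}\Big]=\frac{3+4\alpha\Lambda}{8\alpha^2}>0 .$$

A Codazzi tensor of constant positive determinant on a topological sphere is pure trace (Liebmann's theorem for Codazzi pairs; see Theorem 1 of [15]). So again $S^\circ=0$.

The Codazzi equation now makes $K$ constant. We put $m=1+2\alpha K>0$.

### B. The exterior is static

We show by induction on even $n\ge2$ that $w_A=O(s^n)$ and $\beta_1=O(s^n)$. For $n=2$ this follows from parity and the hypothesis on $F$.

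Suppose $w_A=c_As^n+O(s^{n+2})$ and $\beta_1=O(s^n)$. Since $b=0$ and $\mathrm{div}(w/N)=0$, we have $w_1=O(s^{n+1})$. Maxwell's equation $\mathrm{curl}(N\zeta\beta)=0$ gives $\beta_A=O(s^{n+1})$, so $T_{0A}=O(s^{n+1})$.

By (5), $\mathcal B_{1A}=(n+2)c_As^{n-1}+O(s^n)$. The other components of $\mathcal B$ are $O(s^n)$, as are $\chi_{0i}$ and $\tilde{\mathcal B}-\mathcal B$. Since $\chi_{AB}=\frac K2\delta_{AB}$ on $B$, the $0A$ field equation at order $s^{n-1}$ is

$$m\,(n+2)\,\epsilon_{AB}\,c_B=0 .$$

Thus $w_A=O(s^{n+2})$. Moreover $\mathrm{div}\,\beta=O(w\cdot E)=O(s^{n+1})$ gives $\beta_1=O(s^{n+2})$. This closes the induction, and analyticity gives $w=0$ and $\beta=0$.

### C. The slices are conformally flat

Return briefly to $\bar g$. With $w=0$, Eq. (8) contains $Z^0{}_0\check{\mathcal S}+\check{\mathcal E}\times Z=0$.

Suppose $k=O(z^n)$ and $\mathcal L-1=O(z^{n+1})$, which holds for $n=3$. Then $Z_{ij}=O(z^n)$, so $\check{\mathcal S}_{AB}=O(z^{n+1})$. By (9), $k=O(z^{n+2})$. The $11$ component now gives $\check{\mathcal S}_{11}=O(z^{n+3})$, and hence $\mathcal L-1=O(z^{n+3})$.

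Thus $\bar\gamma=dz^2+d\Omega^2$ to all orders, and $e^{2\phi}\gamma=e^{\pm2z}\bar\gamma$ is flat. By analyticity $\tilde{\mathcal S}=0$, so (12)–(14) hold everywhere.

### D. The horizon data determine the solution

We construct the Taylor series from data on $B$, in the spirit of Moncrief's treatment of vacuum horizons [16]. For $\gamma=ds^2+h(s)$ we have $\partial_sh=2k$. The Riccati equation, the Codazzi equation and the vanishing of the Cotton tensor give

$$\begin{gathered}
-\partial_sk-k^2=(\lambda\delta_{AB}+S_{AB}),\qquad S_{1A}=D^Bk_{AB}-D_A\mathrm{tr}\,k,\\
\nabla_1S_{AB}=D_AS_{1B}+\lambda k_{AB}-k_A{}^CS_{CB}.
\end{gathered}\tag{15}$$

With a prime denoting $\partial_s$,

$$\tau=-\frac{N''}N,\qquad \mathcal E_{AB}=-\frac{N'k_{AB}+D_AD_BN}{N},\qquad \mathcal E_{1A}=-\frac{D_AN'-k_A{}^BD_BN}{N}.$$

In case (b) the matter satisfies

$$\begin{gathered}
T_{00}=\tfrac12|E|^2,\qquad T_{ij}=\big(\tfrac12|E|^2-f_0|E|\big)\delta_{ij}-\zeta E_iE_j,\qquad \zeta=1-f_0/|E|,\\
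\mathrm{curl}(NE)=0,\qquad \mathrm{div}(\zeta E)=0 .
\end{gathered}$$

Suppose $h$, $N/s$, $S_{AB}$ and $E_1$ are known through order $s^{n-2}$, with $n\ge2$ even. The curl equation gives $E_A$ through order $s^{n-1}$. We then proceed in four steps.

1. Equation (12) gives $\lambda$ through order $s^{n-2}$. The new coefficient is multiplied by $2m\ne0$.
2. Equations (15) give $h$ and $S_{AB}$ through order $s^n$.
3. The tangential trace of (13) gives $\tau$ through order $s^{n-2}$, again with the factor $2m$. This gives $N/s$ through order $s^n$.
4. Gauss's law gives $E_1$ through order $s^n$.

Every coefficient is thus a covariant expression in the round metric $h(0)$, the constant $\kappa$ and the function $E_1|_B$. The solution is therefore spherically symmetric in case (a). It is also spherically symmetric in case (b), once $E_1|_B$ is known to be constant.

### E. The confining field is uniform on the horizon

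In this subsection $E$ denotes $E_1|_B$, which we may take positive. We choose units with $K=1$, so that $m=1+2\alpha$. The area condition becomes $1-2\alpha-2\alpha^2>0$, and in particular $\alpha<1$.

The recursion has not used (14). We show that its $s^2$ and $s^4$ terms are incompatible unless $E$ is constant.

On $B$, Eqs. (12) and (13) give

$$2m\lambda_0=4\pi E^2-2-\alpha,\qquad m\tau_0=8\pi f_0E-4\pi E^2-1-2\lambda_0-4\alpha\lambda_0^2 .$$

To leading order the recursion gives

$$\begin{gathered}
k=-s(\lambda_0+\tfrac12)\delta,\qquad S_{1A}=sD_A\lambda_0,\qquad \mathcal E_{1A}=\tfrac s2D_A\tau_0,\qquad E_A=\tfrac s2D_AE,\\
S^\circ=\tfrac{s^2}2(DD\lambda_0)^\circ,\qquad \mathcal E^\circ=\tfrac{s^2}6\big(DD(\lambda_0+\tau_0)\big)^\circ .
\end{gathered}$$

The $s^2$ term of (14) therefore has the form

$$C(E)\,(DDE)^\circ+C_2(E)\,(DE\,DE)^\circ=0 .$$

Here $C$ and $C_2+2\pi f_0/E$ are polynomials in $E$. Since $d\lambda_0/dE$ vanishes at $E=0$,

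$$C(0)=\frac{1+4\alpha\lambda_0}{6}\,\frac{d\tau_0}{dE}\bigg|_{E=0}=\frac{4\pi f_0(1-2\alpha-2\alpha^2)}{3m^2}>0 .$$

Suppose that $E$ is not constant. On an open set where $DE\neq0$ and $C\ne0$, define $x(E)$ by $x_{EE}/x_E=C_2/C$. Then $(DDx)^\circ=0$. After an affine redefinition, $x$ is the cosine of a polar angle.

Each order of (14) is now an identity between analytic functions of the single variable $E$. It persists under analytic continuation. We continue along a complex path avoiding the zeros of $C$, and then let $E\to0^+$. Near $E=0$,

$$x_E=E^{-\nu}\times(\text{analytic and nonzero}),\qquad \nu=\frac{3m^2}{2(1-2\alpha-2\alpha^2)}>1 ,$$

so $|x|\to\infty$. Put $\sigma=1/(\nu-1)>0$.

Let $\mathcal A$ be the algebra of functions that have a finite limit as $E\to0^+$, and for which all derivatives $(E\partial_E)^j$ with $j\geq1$ tend to zero. It contains $E$, $1/x$ and $x/(Ex_E)$, with limits $0$, $0$ and $-\sigma$. The operator $x\partial_x=(x/Ex_E)\,E\partial_E$ maps $\mathcal A$ to elements of $\mathcal A$ with zero limit.

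The one-form $\theta=dx/x$ satisfies

$$|\theta|^2=x^{-2}-1,\qquad D\theta=-h(0)-\theta\theta .$$

Hence every covariant derivative of an element of $\mathcal A$ is a combination of products of $h(0)$ and $\theta$, with coefficients in $\mathcal A$ that tend to zero. Consequently:

> The trace-free part of any symmetric two-tensor built polynomially from elements of $\mathcal A$ and their covariant derivatives is $o(1)\,(\theta\theta)^\circ$.

We also have $D\ln E=(-\sigma+o(1))\,\theta$. Both $|D\ln E|^2$ and $\Delta\ln E$ lie in $\mathcal A$, with limits $-\sigma^2$ and $\sigma$.

Write the field strength off the horizon as $E+s^2E_2+O(s^4)$. Gauss's law at order $s$ gives

$$2E_2=-\tfrac12E|D\ln E|^2-(E-f_0)\Big(-2\lambda_0-1+\tfrac12\Delta\ln E-\tfrac14|D\ln E|^2\Big).$$

So $E_2\in\mathcal A$, and

$$\lim 2E_2=f_0\Big(\frac{1-\alpha}{m}+\frac\sigma2+\frac{\sigma^2}4\Big)>0 . \tag{16}$$

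Now consider the $s^4$ term of (14). Since $S^\circ$ and $\mathcal E^\circ$ start at order $s^2$, the right-hand side involves $\lambda$ and $\tau$ only through order $s^2$. By steps 1–3, it is a covariant polynomial in the $s^0$ and $s^2$ coefficients of $T_{00}$ and $T^A{}_A$. These coefficients are

$$\tfrac12E^2,\qquad EE_2,\qquad E^2-2f_0E,\qquad (E-f_0)\big(2E_2-\tfrac14E|D\ln E|^2\big).$$

All four lie in $\mathcal A$. The right-hand side is therefore $o(1)(\theta\theta)^\circ$.

On the left-hand side, $T^\circ=-\zeta(E_AE_B)^\circ$, with

$$\zeta=1-\frac{f_0}E+s^2\frac{f_0E_2}{E^2}+O(s^4),\qquad E_A=\tfrac s2D_AE+s^3Y_A+O(s^5).$$

The curl equation expresses $Y$ through gradients of elements of $\mathcal A$, with coefficients in $\mathcal A$, so $Y=o(1)\theta$. The product $(1-f_0/E)DE$ is a bounded multiple of $\theta$. The $s^4$ coefficient of $T^\circ$ is thus

$$-\tfrac14f_0E_2\,(D\ln E\,D\ln E)^\circ+o(1)(\theta\theta)^\circ=\big(-\tfrac14f_0\sigma^2\lim E_2+o(1)\big)(\theta\theta)^\circ .$$

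Equation (14) forces $\lim E_2=0$, which contradicts (16). Hence $E$ is constant on $B$.

### F. The exact solution

We now have $g=-N^2dt^2+ds^2+r(s)^2d\Omega^2$. Put $\psi=(1-r'^2)/r^2$. Equation (12) and the radial component of (13) become

$$\psi-\alpha\psi^2-2(1+2\alpha\psi)\frac{r''}{r}=8\pi T_{00}=\psi-\alpha\psi^2-2(1+2\alpha\psi)\frac{N'r'}{Nr}.$$

Near $B$ we have $1+2\alpha\psi>0$, so $r'/N$ is constant.

If this constant is zero, then $r$ and $E$ are constant. Equation (13) makes $\tau$ constant, and we obtain the product solution.

Otherwise we rescale $t$ so that $N^2=r'^2=A$. Then

$$\frac{d}{dr}\big[r^3(\psi+\alpha\psi^2)\big]=8\pi r^2T_{00}.$$

Gauss's law gives $|E|=f_0-Q/(\sqrt{4\pi}r^2)$. Integrating, and taking the root with $1+2\alpha\psi>0$, gives (3). Analyticity carries the result through the connected exterior.

Finally, $e^{2\phi}\gamma$ is flat. So is $e^{2z}\gamma/r^2=d\mathbf y^2$, where $\mathbf y=e^z\mathbf n$. By Liouville's theorem,

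$$e^{2\phi}\gamma=\frac{d\mathbf y^2}{(c_+|\mathbf y|^2+\mathbf c\cdot\mathbf y+c_-)^2},\qquad |\mathbf c|^2=4c_+c_- ,$$

which is (4). ∎

Conversely, every profile (4) gives an exact solution wherever its right-hand side is positive. Indeed $\tilde{\mathcal S}=\tilde{\mathcal B}=0$ implies $\mathcal G[\tilde g]=0$, and $\phi$ does not appear in (12) or (13). The profile of [5] is the case $c_+=0$, $\mathbf c=0$. For $\mathbf c\ne0$ the scalar is not spherically symmetric.

## VI. Conclusion

We have shown that regularized 4DEGBG has no analogue of the Kerr black hole with a stationary scalar. A Gauss-Bonnet flux identity forces the scalar to branch at every nondegenerate horizon, and the agreement of its two branches excludes rotation. This holds for every $\alpha\ne0$ and every smooth matter source, with no analyticity assumption.

For analytic solutions with $\alpha>0$, the same mechanism gives uniqueness. In vacuum this removes the assumptions of staticity and spherical symmetry from the theorem of [8]. For the confining field, under the conditions of Theorem 2(b), it answers the question left open in [5]: the metric (3) has no rotating or deformed generalization, and spherical symmetry can be broken by the scalar only as in (4). The temperature, shadow and test-field quasinormal modes of these stationary black holes are therefore those of the metric (3).

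Our results do not cover extremal horizons or time-dependent scalars, such as the profiles linear in $t$ of [9]. Theorem 2(b) also leaves open magnetic fields and the case in which every horizon is strongly curved. Theorem 1 still excludes horizon rotation in those two cases.
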